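\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Bd}{\mathscr B}
\newcommand{\core}{\mathscr C}
\newcommand{\dom}{\mathrm D}
\newcommand{\ah}{\mathbf a}
\newcommand{\bh}{\mathbf b}
\newcommand{\eone}{\mathbf e_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathsf c}
\newcommand{\si}{\mathsf s}
\newcommand{\ta}{\mathsf t}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
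\newcommand{\thpart}[2]{\medskip\noindent\textup{\textbf{(#1) #2.}}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[prop]{Remarks}
\numberwithin{equation}{section}

\title[The linearized Boltzmann operator with optimal weights]{Spectral study of the linearized Boltzmann operator in $L^p$ spaces with optimal polynomial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inhomogeneous linearized Boltzmann operator in Fourier variables, for hard potentials with or without angular cutoff, in dimension $d\ge2$. We determine all the spaces $L^p(\jp v^k)$, $1\le p\le\infty$, in which the Ellis--Pinsky description of its spectrum and semigroup holds. They are the spaces of finite energy: $k>2+d(1-1/p)$, or $(p,k)=(1,2)$. The decay rates do not depend on the space. Outside this range the semigroup is unbounded at every positive time. We also find the exact number of moments needed to expand the spectral projectors to a given order. For hard spheres with $d=3$ and $p=2$, the condition $k>5.27\dots$ of Gervais becomes $k>7/2$, which is optimal.
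\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
In dimension $d\ge2$, the distribution $F(t,x,v)$ of a dilute gas obeys the Boltzmann equation $\partial_tF+v\cdot\nabla_xF=Q(F,F)$, where
\[
Q(F,G)=\int_{\R^d}\int_{\mathbb S^{d-1}}|v-v_*|^\gamma\,b(\cos\theta)\,(F_*'G'-F_*G)\,d\sigma\,dv_* .
\]
Primes and stars indicate evaluation at $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ and at $v_*$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. By symmetry we may take $b$ supported in $\{\theta\le\pi/2\}$. We assume throughout that, for some $b_0,b_1>0$ and $\alpha\in(0,2)$,
\begin{equation}\tag{H}\label{H}
0<\gamma\le1,\qquad b_0\le b(\cos\theta)\le b_1\,\theta^{-(d-1)-\alpha}\quad(0<\theta\le\pi/2).
\end{equation}
This covers hard spheres ($\gamma=1$, $b$ constant), the usual cutoff hard potentials, and the hard inverse power laws without cutoff. We set $\beta(\theta)=|\mathbb S^{d-2}|\,b(\cos\theta)\sin^{d-2}\theta$, so that $\beta\le C\theta^{-1-\alpha}$.

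\subsubsection{Equilibria}
Let $M=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $\cL f=Q(M,f)+Q(f,M)$. In the Hilbert space $E=\{f:M^{-1/2}f\in L^2\}$, this operator is realized as the self-adjoint operator $L\le0$ associated with the form
\[
\cD(f)=\frac14\iiint|v-v_*|^\gamma b\,MM_*\,|h'+h_*'-h-h_*|^2\,d\sigma\,dv_*\,dv,\qquad h=f/M,
\]
on the domain $\{\jp v^{\gamma/2}f\in E,\ \cD(f)<\infty\}$. Its null space is $\cN=\operatorname{span}(M,v_1M,\dots,v_dM,|v|^2M)$, and $\Pi$ denotes the orthogonal projector onto $\cN$. By Baranger and Mouhot \cite[Theorem 1.1]{BM}, the best constant $\ah_0$ in
\begin{equation}\label{gap}
\cD(f)\ge\ah_0\|f-\Pi f\|_E^2
\end{equation}
is positive. The infimum of the collision frequency is
\[
\nu_0=\|\beta\|_{L^1}\min\bar\nu\in(0,\infty],\qquad\text{where }\bar\nu=|\cdot|^\gamma*M.
\]
It is infinite when there is no cutoff.

\subsubsection{Hydrodynamic limits}
After a Fourier transform in $x$, the linearized equation is driven by $\cL-iv\cdot\xi$. Ellis and Pinsky \cite{EP} showed in $E$ that for small $\xi$ its rightmost eigenvalues describe the acoustic, thermal and viscous modes. This underlies the derivations of the Navier--Stokes--Fourier system in \cite{BU,GT}. Working in $E$ imposes Gaussian tails on the perturbation. We ask how slowly it may decay in $v$.

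\subsection{Statement of the main results}
For $1\le p\le\infty$ and $k\in\R$, let $L^p_k$ be the space with norm $\|\jp v^kf\|_{L^p}$, and put
\[
k_p=2+d\Big(1-\frac1p\Big).
\]
We call $L^p_k$ \emph{admissible} if it embeds in the energy space $L^1_2$. By H\"older's inequality this means
\[
k>k_p\qquad\text{or}\qquad(p,k)=(1,2).
\]
The space $Z=\{f:\jp v^dM^{-1/2}f\in L^\infty\}$ embeds in $E$ and in every $L^p_k$. We write $\Delta_a=\{\re z>a\}$, $\widetilde\xi=\xi/|\xi|$ and $c_d=\sqrt{1+2/d}$. The closure $L_\xi$ of $L-iv\cdot\xi$ generates a contraction semigroup $S_\xi(t)$ on $E$ (Proposition \ref{construction}).

\begin{theo}\label{T1}
Assume \eqref{H} and let $X=L^p_k$ be admissible. For every $\xi\in\R^d$, $S_\xi(t)$ extends to a $\mathcal C^0$-semigroup on $L^1_2$, with generator $\cL_\xi$. It acts boundedly on $X$, and is strongly continuous there if $p<\infty$. Consider $\cL_\xi$ in $X$, with domain $\{f\in X\cap\dom(\cL_\xi):\cL_\xi f\in X\}$. Then the following holds.

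\thpart{1}{Spectral gaps and expansion of the eigenvalues} For every $\xi$, the set $\Sigma(\cL_\xi)\cap\Delta_{-\nu_0}$ consists of discrete eigenvalues and is the same as in $E$. For every $\ah\in(0,\ah_0)$ there are $r_0,\bh>0$, independent of $X$, such that
\begin{align*}
\Sigma(\cL_\xi)\cap\Delta_{-\ah}&=\{\lambda_{-1}(|\xi|),\dots,\lambda_2(|\xi|)\},&&|\xi|\le r_0,\\
\Sigma(\cL_\xi)\cap\Delta_{-\bh}&=\emptyset,&&|\xi|\ge r_0.
\end{align*}
The $\lambda_j$ are smooth on $[0,r_0]$, and $\lambda_j(r)=\lambda_j^{(1)}r+\lambda_j^{(2)}r^2+O(r^3)$ with $\lambda^{(1)}_{\pm1}=\pm ic_d$, $\lambda_0^{(1)}=\lambda_2^{(1)}=0$ and $\lambda_j^{(2)}<0$.

\thpart{2}{Spectral decomposition and expansion of the projectors} For $0<|\xi|\le r_0$, the spectral projector $\cP(\xi)$ of these eigenvalues is a sum of projectors $\cP_{-1}(\xi),\dots,\cP_2(\xi)$. They commute with $S_\xi(t)$, are uniformly bounded in $\Bd(L^1_2,Z)$, and satisfy
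\[
\cL_\xi\cP_j(\xi)=\lambda_j(|\xi|)\cP_j(\xi),\qquad\cP_j(\xi)\cP_l(\xi)=0\quad(j\ne l).
\]
If $n\ge0$ is an integer and
\begin{equation}\label{cond}
k>k_p+n(1-\gamma),
\end{equation}
then, in $\Bd(X,Z)$ and uniformly in $\widetilde\xi$,
\[
\cP_j(\xi)=\sum_{m=0}^n|\xi|^m\cP_j^{(m)}(\widetilde\xi)+o(|\xi|^n).
\]
The $\cP_j^{(0)}$ add up to $\Pi$. On $E$ they are the orthogonal projectors onto the span of $(|v|^2/d\mp c_d\,\widetilde\xi\cdot v)M$ for $j=\pm1$, the span of $(|v|^2-d-2)M$ for $j=0$, and $\{(y\cdot v)M:y\cdot\widetilde\xi=0\}$ for $j=2$.

\thpart{3}{Expression of the projectors} We have $\cP_j(\xi)g=\sum_\iota\big(\int g\,f_{j,\iota}(\xi)\,dv\big)e_{j,\iota}(\xi)$ for biorthogonal families $e_{j,\iota}$ and $f_{j,\iota}$. The sum has $d-1$ terms if $j=2$ and one term otherwise. The $e_{j,\iota}$ have expansions in $|\xi|$ of every order in $Z$. The $f_{j,\iota}$ are bounded by $C\jp v^2$, and under \eqref{cond} they have expansions of order $n$ in $L^{p'}_{-k}$.
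\end{theo}

\begin{theo}\label{T2}
In the same setting, we have
\[
S_\xi(t)=\mathbf 1_{|\xi|\le r_0}\sum_{j=-1}^2e^{t\lambda_j(|\xi|)}\cP_j(\xi)+\cV(t,\xi),
\]
where the sum is read as $\Pi$ if $\xi=0$. The remainder satisfies $\cP_j\cV=\cV\cP_j=0$ and, with $C$ independent of $t\ge0$ and $\xi$,
\[
\|\cV(t,\xi)\|_{\Bd(X)}\le Ce^{-\ah t}\quad(|\xi|\le r_0),\qquad\|\cV(t,\xi)\|_{\Bd(X)}\le Ce^{-\bh t}\quad(|\xi|>r_0).
\]
\end{theo}

Both conditions on $k$ are necessary.

\begin{theo}\label{T3}
Assume \eqref{H} and let $X=L^p_k$.
\begin{enumerate}
\item If $X$ is not admissible, there are no $t>0$ and $C$ such that $\|S_0(t)f\|_X\le C\|f\|_X$ for all $f\in\mathcal C_c^\infty$.
\item If $X$ is admissible and \eqref{cond} fails, then $r\mapsto\cP(r\eone)$ has no expansion of order $n$, with remainder $o(r^n)$, in $\Bd(X,L^1_2)$ as $r\downarrow0$.
\end{enumerate}
\end{theo}

\begin{rems}
(a) For hard spheres, \eqref{cond} reads $k>k_p$ for every $n$. The two theorems of \cite{Ge} therefore hold in $L^2_k$ if and only if $k>2+d/2$. In the range treated there, our operator is the one of \cite{Ge}, since both semigroups extend the Gaussian one.

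(b) By Plancherel's theorem, $\cL-v\cdot\nabla_x$ relaxes exponentially to equilibrium in $L^2(\mathbb T^d;L^2_k)$ for every $k>2+d/2$, with or without cutoff, and this range is optimal.

(c) Without cutoff $\nu_0=\infty$, so the whole spectrum is discrete and independent of $X$.

(d) We do not treat $\gamma\le0$. The positivity of $\gamma$ is essential in Lemma \ref{lyap}.
\end{rems}

\subsection{Method of proof and state of the art}
The Gaussian theory goes back to \cite{EP}; see \cite{YY} for more general operators. The passage to larger spaces is due to Mouhot \cite{Mo} and to Gualdani, Mischler and Mouhot \cite{GMM}. It rests on a splitting $\cL=\cA+\cB$, where $\cA$ improves the decay in $v$ and $\cB$ is dissipative. Rey \cite{Rey} obtained an Ellis--Pinsky theorem in exponentially weighted $L^1$ spaces. The closest work is that of Gervais \cite{Ge}, who treated hard spheres in $L^2_k$ for $k>1+\sqrt{73}/2\approx5.27$, with first order expansions of the projectors. Gervais and Lods \cite{GL} then gave a quantitative abstract version in Hilbert spaces, which applies to non-cutoff kernels and allows polynomial weights.

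For hard spheres on $\mathbb T^3$, exponential decay is obtained in \cite{GMM} in $L^1_k$ for $k>2$ and in $L^\infty_k$ for $k>5$. For $1<p<\infty$ the thresholds of \cite{GMM} are strictly larger than $5-3/p$, which the authors single out as the value suggested by finiteness of the energy. Their rate degenerates at the threshold, and they suggest that continuous spectrum may approach the origin as the space approaches $L^1_2$. Theorem \ref{T1} reaches the suggested value and shows that no such spectrum appears for $\cL_\xi$. Other cutoff results are in \cite{BMM,Cao}. Without cutoff, Tristani \cite{Tr} treated $\xi=0$ in $L^1_k$ for $k>2$ and $\alpha<1$, and raised the question of $L^p$ spaces. The works \cite{HTT,AMSY} use $L^2$ spaces with larger weights. For the nonlinear homogeneous equation with cutoff, finite energy is known to suffice for exponential relaxation \cite{LM}.

We keep the factorization method of \cite{Mo,GMM}, but we do not prove that $\cB$ is dissipative in $L^p_k$. Such estimates lose $\gamma/p'$ moments, as noted in \cite{BMM}. We use instead three observations.
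\begin{itemize}
\item If the angular cancellation in $Q(f,M)$ is performed before absolute values are taken, the semigroup of $\cB-iv\cdot\xi$ is dominated by positive semigroups which do not depend on $\xi$.
\item These semigroups decay in $L^1_2$ for the weight $2\jp v^2-\jp v^{\ell_0}$, with $\ell_0$ slightly below $2$. This exploits the reversal of Povzner's inequality below order two, which was used for the nonlinear equation in \cite{MW}.
\item By positivity, weighted $L^\infty$ bounds need only be checked on radial functions. On those, $Q(\cdot,M)$ maps $L^1_{\ell+\gamma}$ to $L^\infty_{\ell+d}$, so the sharp $L^1$ estimate gives the sharp $L^\infty$ one.
\end{itemize}
The finite dimensional reduction follows \cite{EP,Ge,Kato}. The results in $E$ are essentially known, and we include short proofs under \eqref{H}.

\subsection{Outline of the paper}
Section \ref{S2} constructs the splitting and locates the spectrum. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The appendix states the abstract results we use.

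\subsection{Notations and definitions}
$\Bd(Y,Y')$ is the space of bounded operators from $Y$ to $Y'$. We write $\dom(\Lambda)$, $\Sigma(\Lambda)$ and $S_\Lambda(t)$ for the domain, spectrum and semigroup of $\Lambda$. An eigenvalue is discrete if it is isolated and its spectral projector has finite rank. We identify an integral operator with its kernel, $Nf(v)=\int N(v,w)f(w)\,dw$. The operator $N^\top$ is its transpose for Lebesgue measure, and $|N|$ has kernel $|N(v,w)|$. For $m\ge d$, $Z_m$ is the space with norm $\|\jp v^mM^{-1/2}f\|_{L^\infty}$, so that $Z=Z_d$. We write $A\asymp B$ if $cB\le A\le CB$.

\section{General properties of the linearized operator}\label{S2}

\subsection{Estimates on the kernels}
For $\theta\in(0,\pi)$, let $\co$, $\si$, $\ta$ be the cosine, sine and tangent of $\theta/2$. A particle $v$ deflected through the angle $\theta$ by a partner $u$ leaves with velocity
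\[
v'=v-\si^2(v-u)+\si\co\,|v-u|\,\omega,
\]
where $\omega$ is a unit vector orthogonal to $v-u$. We write $\fint$ for the average over such $\omega$, and define
\[
G_\theta[u,F](v)=\co^{-d-\gamma}|v-u|^\gamma\fint F\big(v+\ta|v-u|\omega\big),\qquad H_\theta(v,w)=G_\theta[w,M](v).
\]
In polar coordinates centred at $u$, passing from $v$ to $v'$ multiplies the radius by $\co$ and turns the direction by $\theta/2$. This gives the change of variables of \cite{ADVW}:
\begin{equation}\label{cv}
\int G_\theta[u,F]\,\phi\,dv=\int F(v)\,|v-u|^\gamma\fint\phi(v')\,dv.
\end{equation}
Exchanging the outgoing particles replaces $\theta$ by $\pi-\theta$, so
\begin{equation}\label{exch}
\int M(u)\,G_\theta[u,f]\,du=H_{\pi-\theta}f .
\end{equation}
Hence
\begin{equation}\label{LJK}
\cL=\int_0^{\pi/2}\beta\,(J_\theta+K_\theta)\,d\theta,\qquad J_\theta=H_{\pi-\theta}-\bar\nu,\qquad K_\theta(v,w)=H_\theta(v,w)-|v-w|^\gamma M(v).
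\end{equation}
The terms $J_\theta$ and $K_\theta$ come from $Q(M,f)$ and $Q(f,M)$ respectively. If $h\perp v-w$, then
\begin{equation}\label{energy}
|v+h|^2+|w|^2=|w+h|^2+|v|^2.
\end{equation}
So the kernels $N=H_\theta$, $K_\theta$, $|K_\theta|$ satisfy the detailed balance relation
\begin{equation}\label{db}
N(v,w)M(w)=N(w,v)M(v).
\end{equation}
We put $\overline K=\int_0^{\pi/2}\beta\,|K_\theta|\,d\theta$.

\begin{lem}\label{kernels}
\begin{enumerate}
\item If $\theta\le\pi-\eps$, then $H_\theta(v,w)\le C_\eps|v-w|^\gamma$. If moreover $|w|\le|v|$, then $H_\theta(v,w)\le C_\eps e^{-c_\eps|v|^2}$.
\item If $\theta\jp w\le1/2$, then $|K_\theta(v,w)|\le C\theta^2\jp w^{2+\gamma}e^{-c|v|^2}$.
\item With $\mathbf n=(v-w)/|v-w|$,
\[
\overline K(v,w)\le C\jp w^{2+\gamma}\Big(e^{-c|v|^2}+\mathbf 1_{|w|\ge1.1|v|}\,\jp v^{-d-1}e^{-(v\cdot\mathbf n)^2/2}\Big).
\]
\item If $\ell\ge2$ and $f\ge0$ is radial, then $\|\overline Kf\|_{L^\infty_{d+\ell}}\le C_\ell\|f\|_{L^1_{\ell+\gamma}}$.
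\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=|v-w|$, $h=\ta\rho\,\omega$ and $u=v+h$.

\step{1}{The gain kernel} The first bound in (1) is clear. If $|w|\le|v|$, then $|w+h|\le|u|$ by \eqref{energy}. So $\rho=|u-(w+h)|\le2|u|$ and $|v|\le(1+2\ta)|u|$, which gives the second bound.

\step{2}{Small displacements} From now on $\theta\le\pi/2$, so that $\ta\le\theta$. Suppose $|h|\le(1+|v|)/2$. This holds in particular if $\theta\jp w\le1/2$. Since $\fint h=0$ and $\co^{-d-\gamma}=1+O(\theta^2)$, Taylor's formula gives
\begin{equation}\label{taylorK}
|K_\theta(v,w)|\le C\theta^2\rho^\gamma(1+\rho^2)e^{-c|v|^2}\le C\theta^2\jp w^{2+\gamma}e^{-c|v|^2},
\end{equation}
after decreasing $c$. This proves (2).

\step{3}{Large displacements} Suppose $|h|>(1+|v|)/2$. Then $1\le4\theta^2\rho^2$, so the loss term $\rho^\gamma M(v)$ obeys the bound \eqref{taylorK}. Since $|h|\le\rho$, we have $|w-u|^2=\rho^2+|h|^2\ge2|v-u|^2$, and so $|w|+|u|\ge\sqrt2(|v|-|u|)$. If $|w|<1.1|v|$, this forces $|u|\ge|v|/8$, and $H_\theta$ also obeys \eqref{taylorK}.

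If $|w|\ge1.1|v|$, we use $\beta\,d\theta\le C\theta^{-3}d\theta\le C\rho^2|h|^{-3}d|h|$. The contribution of $H_\theta$ to $\overline K$ is then at most
\[
C\rho^{2+\gamma}\int_{h\perp\mathbf n,\ |h|\ge\jp v/2}|h|^{-d-1}M(v+h)\,dh\le C\jp w^{2+\gamma}\jp v^{-d-1}e^{-(v\cdot\mathbf n)^2/2}.
\]
As $\int\beta\theta^2<\infty$, (3) follows.

\step{4}{Radial functions} Let $|w|\ge1.1|v|$, and let $y$ be the cosine of the angle between $v$ and $w$. Then $|v\cdot\mathbf n|\ge\frac{|v|}2\big|y-|v|/|w|\big|$, and $|v|/|w|\le10/11$. When the direction of $w$ is uniform, the law of $y$ has a bounded density on $[-0.95,0.95]$. So the spherical average of $e^{-(v\cdot\mathbf n)^2/2}$ is at most $C\jp v^{-1}$. The spherical average of $\overline K(v,\cdot)$ is therefore at most
\[
C\jp w^{2+\gamma}\big(e^{-c|v|^2}+\mathbf 1_{|w|\ge|v|}\jp v^{-d-2}\big)\le C_\ell\jp w^{\ell+\gamma}\jp v^{-d-\ell}.\qedhere
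\]
\end{proof}

Under \eqref{db}, the squared Hilbert--Schmidt norm of $N$ in $E$ is $\iint|N(v,w)N(w,v)|$. So $\overline K$ and $H_\theta$ are Hilbert--Schmidt in $E$, uniformly for $\theta\le\pi-\eps$.

\begin{lem}\label{moments}
Let $0<\theta\le\pi/2$, $\ell>0$ and $m\ge0$. The limits below are taken as $|v|\to\infty$ with $\theta$ fixed.
\begin{enumerate}
\item The functions $\jp v^{-\ell-\gamma}J_\theta^\top\jp\cdot^\ell$ and $\jp v^{-\ell-\gamma}|K_\theta|^\top\jp\cdot^\ell$ are bounded by $C_\ell\theta^{\min(\ell,2)}$. They tend to $\co^\ell-1$ and $\si^\ell$ respectively.
\item $(J_\theta+|K_\theta|)^\top\jp\cdot^2\le C\jp v^\gamma\min(1,\theta^2\jp v^2)$.
\item If $|\nabla^iF|\le\jp v^{-m-i}$ for $i=0,1,2$, then $|J_\theta F|\le C_m\theta^2\jp v^{\gamma-m}$, with $C_m$ locally bounded in $m$. Moreover $\jp v^{m-\gamma}J_\theta\jp\cdot^{-m}\to\co^{m-d-\gamma}-1$.
\end{enumerate}
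\end{lem}

\begin{proof}
\step{1}{The operator $J_\theta$} By \eqref{cv} and \eqref{exch},
\begin{align*}
J_\theta^\top\phi(v)&=\int M(u)|v-u|^\gamma\fint\big(\phi(v')-\phi(v)\big)\,du,\\
J_\theta F(v)&=\int M(u)|v-u|^\gamma\fint\big(\co^{-d-\gamma}F(v+\ta|v-u|\omega)-F(v)\big)\,du.
\end{align*}
Both increments $y=v'-v$ and $y=\ta|v-u|\omega$ satisfy $|y|\le\theta|v-u|$ and $|\fint y|\le\theta^2|v-u|$. For $x\in[v,v+y]$, the ratio $|x-u|/|v-u|$ lies in $[2^{-1/2},2^{1/2}]$. So $\jp x/\jp v$ and its inverse are at most $C\jp u^2$. Taylor's formula now gives the bounds on $J_\theta^\top$ and $J_\theta$, with a factor $\theta^2$. For fixed $u$, $|v+y|/|v|$ tends to $\co$ in the first case and to $1/\co$ in the second. The limits follow by dominated convergence.

\step{2}{The operator $K_\theta$} By \eqref{cv},
\[
H_\theta^\top\jp\cdot^\ell(w)=\int M(u)|u-w|^\gamma\fint\jp{u'}^\ell\,du,\qquad|u'-u|=\si\,|u-w|.
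\]
This is at most $C\jp w^\gamma(1+\theta\jp w)^\ell$, and is equivalent to $\si^\ell|w|^{\ell+\gamma}$ at infinity. The loss term contributes $O(\jp w^\gamma)$. This gives the limit in (1), and the bound when $\theta\jp w\ge1/2$. When $\theta\jp w\le1/2$ the bound follows from Lemma \ref{kernels}(2).

Conservation of mass and energy gives $(J_\theta+K_\theta)^\top\jp\cdot^2=0$. Moreover $|K_\theta|-K_\theta\le2\min(|K_\theta|,|v-w|^\gamma M(v))$. Together with Lemma \ref{kernels}(2), this proves (2).
\end{proof}

\subsection{Closedness and decomposition of $\cL_\xi$}
For $\eps>0$ let
\[
L^\eps=\int_\eps^{\pi/2}\beta\,(J_\theta+K_\theta)\,d\theta,\qquad\nu^\eps=\bar\nu\int_\eps^{\pi/2}\beta\,d\theta.
\]
The operator $L^\eps$ is a Hilbert--Schmidt perturbation of $-\nu^\eps$ in $E$. The closed forms of $-L^\eps$ are the angular truncations of $\cD$, and they increase to $\cD$ as $\eps\to0$. By Theorem \ref{forms}, $L^\eps\to L$ in the strong resolvent sense.

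Suppose that $h$ and its first two derivatives grow at most polynomially. By \eqref{db} and Taylor's formula, $|(J_\theta+K_\theta)(Mh)|\le C\theta^2\jp v^qM$ for some $q$. So $L^\eps(Mh)$ converges in $E$. Hence $Mh\in\dom(L)$, and $L$ acts on it by \eqref{LJK}.

We also note that
\begin{equation}\label{a0nu0}
\ah_0\le\nu_0.
\end{equation}
Indeed, if $\nu_0<\infty$ and $f\ge0$, then $\cD(f)\le\|\beta\|_{L^1}\langle\bar\nu f,f\rangle_E+\langle\overline Kf,f\rangle_E$. Let $f$ be normalized in $E$ and concentrate at a minimum of $\bar\nu$. Then $\overline Kf$ and $\Pi f$ tend to zero by compactness, and \eqref{gap} gives \eqref{a0nu0}.

Given $\delta\in(0,\pi/4]$ and $R>0$, define
\[
\cA(v,w)=\mathbf 1_{|v|,|w|\le R}\int_\delta^{\pi/2}\beta\,(H_{\pi-\theta}+K_\theta)(v,w)\,d\theta.
\]
This kernel is bounded and compactly supported. So $\cA$ is compact in $E$, and bounded from $L^1$ to every $Z_m$. For $\eps\le\delta$, put $\chi_\theta(v,w)=1-\mathbf 1_{\theta\ge\delta}\mathbf 1_{|v|,|w|\le R}$ and
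\[
T^\eps=-\nu^\eps+\int_\eps^{\pi/2}\beta\,\chi_\theta H_{\pi-\theta}\,d\theta,\qquad N^\eps=\int_\eps^{\pi/2}\beta\,\chi_\theta|K_\theta|\,d\theta,\qquad\overline\cB^\eps=T^\eps+N^\eps,
\]
where $\chi_\theta$ multiplies the kernels. The kernel of $\overline\cB^\eps+\nu^\eps$ is nonnegative and satisfies \eqref{db}. It dominates the modulus of the kernel of $L^\eps-\cA+\nu^\eps$.

Fix $\ell_0$ with $\max(\alpha,2-\gamma)<\ell_0<2$, and set
\[
\Phi=2\jp v^2-\jp v^{\ell_0}\asymp\jp v^2,\qquad
\ell^+=\begin{cases}\ell+\gamma&\text{if }\ell>2,\\ \ell_0+\gamma&\text{if }\ell=2.\end{cases}
\]
In both cases $\ell^+>\ell$.

\begin{lem}\label{lyap}
Let $0<\ah_1<\nu_0$. There are $\delta$ and $R$ such that the following holds, with functions and constants independent of $\eps\in(0,\delta]$.
\begin{enumerate}
\item For each $\ell\ge2$ there is $\phi\asymp\jp v^\ell$ with $(\overline\cB^\eps)^\top\phi\le-\ah_1\phi-c\jp v^{\ell^+}$. For $\ell=2$ one can take $\phi=\Phi$.
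\item For each $m>d+\gamma$ there is $F\asymp\jp v^{-m}$ with $T^\eps F\le-\ah_1F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline L^\eps=\int_\eps^{\pi/2}\beta(J_\theta+|K_\theta|)\,d\theta$. For $\phi\ge0$ we have $(\overline\cB^\eps)^\top\phi\le(\overline L^\eps)^\top\phi$. By Lemma \ref{moments}(1) and dominated convergence, for $\ell>\alpha$,
\begin{equation}\label{asym}
\jp v^{-\ell-\gamma}(\overline L^\eps)^\top\jp\cdot^\ell=\int_\eps^{\pi/2}\beta\,(\co^\ell+\si^\ell-1)\,d\theta+o(1)\qquad(|v|\to\infty),
\end{equation}
uniformly in $\eps\le\pi/4$. The integral is positive for $\ell<2$ and negative for $\ell>2$. In either case it stays away from zero as $\eps\to0$.

\step{1}{The weight $\Phi$ at large velocities} Lemma \ref{moments}(2) gives $(\overline L^\eps)^\top\jp\cdot^2\le C\jp v^{\alpha+\gamma}$. By \eqref{asym} with $\ell=\ell_0$, and since $\ell_0>\alpha$,
\[
(\overline L^\eps)^\top\Phi\le-2c\jp v^{\ell_0+\gamma}
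\]
for large $|v|$. Since $\ell_0+\gamma>2$, inequality (1) for $\Phi$ holds for $|v|\ge R_0$. The radius $R_0$ does not depend on $\eps$, $\delta$ or $R$.

\step{2}{The weight $\Phi$ at bounded velocities} For $|w|\le R_0\le R$,
\begin{multline*}
(\overline\cB^\eps)^\top\Phi(w)=-\nu^\delta(w)\Phi(w)+\int_\eps^\delta\beta\,(J_\theta+|K_\theta|)^\top\Phi(w)\,d\theta\\
+\int_{|v|>R}\int_\delta^{\pi/2}\beta\,(H_{\pi-\theta}+|K_\theta|)(v,w)\,\Phi(v)\,d\theta\,dv.
\end{multline*}
As $\delta\to0$, $\min\nu^\delta\to\nu_0>\ah_1$, and the second term is $O(\delta^{\ell_0-\alpha})$ by Lemma \ref{moments}(1). For fixed $\delta$, the third term tends to zero as $R\to\infty$, uniformly in $|w|\le R_0$, by Lemma \ref{kernels}. We choose $\delta$, then $R$, and decrease $c$. This proves (1) for $\ell=2$.

\step{3}{The other weights} For $\ell>2$, \eqref{asym} and $\gamma>0$ give
\[
(\overline\cB^\eps)^\top\jp\cdot^\ell\le-\ah_1\jp v^\ell-c\jp v^{\ell+\gamma}+C.
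\]
So $\phi=\jp v^\ell+C'\Phi$ satisfies (1) if $C'$ is large.

For $m>d+\gamma$ we have $\co^{m-d-\gamma}<1$. Lemma \ref{moments}(3) then gives, in the same way,
\[
T^\eps\jp\cdot^{-m}\le\int_\eps^{\pi/2}\beta\,J_\theta\jp\cdot^{-m}d\theta\le-\ah_1\jp v^{-m}+C\mathbf 1_{|v|\le R_1}
\]
for some $R_1$. By \eqref{db},
\begin{equation}\label{MPhi}
T^\eps(M\Phi)\le\overline\cB^\eps(M\Phi)=M(\overline\cB^\eps)^\top\Phi\le-\ah_1M\Phi-cM.
\end{equation}
So $F=\jp v^{-m}+C'M\Phi$ satisfies (2) if $C'$ is large.
\end{proof}

From now on $\ah_1$ is given, and $\delta$, $R$ are those of Lemma \ref{lyap}. The letter $\cE$ stands for $E$, for some $Z_m$, or for an admissible space. All of these embed in $L^1_2$. The next proposition is the main estimate of the paper.

\begin{prop}\label{majorant}
The positive semigroup $U(t)$ generated by $\overline\cB^\eps$ satisfies, uniformly in $\eps$,
\begin{align}
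\|U(t)f\|_\cE&\le Ce^{-\ah_1t}\|f\|_\cE,\label{decay}\\
\int_0^\infty e^{\ah_1t}\|U(t)f\|_{L^1_{\ell^+}}\,dt&\le C\|f\|_{L^1_\ell}\qquad(\ell\ge2).\label{gain}
\end{align}
\end{prop}

\begin{proof}
\step{1}{Comparison and $L^1$ bounds} Let $\Lambda$ be the sum of $-\nu^\eps$ and a nonnegative kernel. Its semigroup is the sum of the Dyson series, which makes sense on all nonnegative functions. Suppose that $\Lambda F\le-\ah_1F-D$ with $F,D\ge0$. Then
\begin{equation}\label{comp}
e^{\ah_1t}S_\Lambda(t)F+\int_0^te^{\ah_1\tau}S_\Lambda(\tau)D\,d\tau\le F.
\end{equation}
Indeed, the left side is the minimal nonnegative solution of the Duhamel form of $\partial_tu=(\Lambda+\ah_1)u+D$, $u(0)=F$, and $F$ is a supersolution.

Apply \eqref{comp} to $(\overline\cB^\eps)^\top$ and Lemma \ref{lyap}(1). This gives \eqref{gain}, and \eqref{decay} in $L^1_\ell$ for $\ell\ge2$. Lemma \ref{lyap}(2) and \eqref{MPhi} give likewise
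\[
\|S_{T^\eps}(t)\|_{\Bd(L^\infty_m)}\le Ce^{-\ah_1t}\quad(m>d+\gamma),\qquad U(t)(M\Phi)\le e^{-\ah_1t}M\Phi.
\]

\step{2}{Radial data} Let $f\ge0$ be radial and let $\ell>2$. Then $U(\tau)f$ is radial, and
\[
U(t)f=S_{T^\eps}(t)f+\int_0^tS_{T^\eps}(t-\tau)N^\eps U(\tau)f\,d\tau.
\]
Since $N^\eps\le\overline K$, Lemma \ref{kernels}(4) and \eqref{gain} give
\begin{align*}
e^{\ah_1t}\|U(t)f\|_{L^\infty_{d+\ell}}&\le C\|f\|_{L^\infty_{d+\ell}}+C\int_0^te^{\ah_1\tau}\|U(\tau)f\|_{L^1_{\ell+\gamma}}d\tau\\
&\le C\big(\|f\|_{L^\infty_{d+\ell}}+\|f\|_{L^1_\ell}\big).
\end{align*}

\step{3}{$L^\infty$ bounds} Let $f_j$ be the indicator function of $\{2^j\le\jp v<2^{j+1}\}$, $j\ge0$. Both norms on the right are then $O(2^{j(d+\ell)})$. Hence, for every $\ell>2$,
\[
U(t)f_j\le C_\ell\,e^{-\ah_1t}\big(2^j/\jp v\big)^{d+\ell}.
\]
Given $m>d+2$, choose $2<\ell_1<m-d<\ell_2$. Then
\[
U(t)\jp\cdot^{-m}\le Ce^{-\ah_1t}\sum_{j\ge0}2^{-jm}\min_{i=1,2}\big(2^j/\jp v\big)^{d+\ell_i}\le Ce^{-\ah_1t}\jp v^{-m}.
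\]
By positivity, this is \eqref{decay} in $L^\infty_m$.

\step{4}{Interpolation} Write $U=e^{\ah_1t}U(t)$, and suppose that $U^\top\phi\le C\phi$ and $UF\le CF$. H\"older's inequality gives $|Uf|^p\le(UF)^{p-1}U(|f|^pF^{1-p})$. So $U$ is bounded in $L^p(F^{1-p}\phi\,dv)$. The choice $\phi=\jp v^\ell$, $F=\jp v^{-d-\ell}$, with $\ell=k-d/p'>2$, gives $L^p_k$. The choice $p=2$, $\phi=\Phi$, $F=M\Phi$ gives $E$. Finally, $U\sqrt{F_1F_2}\le\sqrt{UF_1\,UF_2}$ with $F_1=M\Phi$ and $F_2=\jp v^{-2m-2}$ gives $Z_m$.
\end{proof}

Let $\core=\{f\in\dom(L):\jp vf\in E\}$.

\begin{prop}\label{construction}
The closure $L_\xi$ of $(L-iv\cdot\xi)|_\core$ is m-dissipative in $E$, and $\{f\in\dom(L_\xi):\jp vf\in E\}=\core$. The semigroups of $L_\xi$ and $L_\xi-\cA$ extend to $\mathcal C^0$-semigroups on $L^1_2$, with generators $\cL_\xi$ and $\cB_\xi=\cL_\xi-\cA$. The semigroup $S_{\cB_\xi}$ satisfies \eqref{decay} and \eqref{gain}, uniformly in $\xi$. The semigroup $S_\xi$ is locally bounded in time on each $\cE$, and strongly continuous on admissible spaces with $p<\infty$.
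\end{prop}

\begin{proof}
\step{1}{Bounded potentials} Let $V$ be real and bounded. Comparing Dyson series, we find that $|S_{L^\eps-\cA-iV}(t)f|\le U(t)|f|$. As $\eps\to0$, these semigroups converge strongly in $E$ to $S_{L-\cA-iV}$. By Fatou's lemma the limit satisfies \eqref{decay} and \eqref{gain} for $f\in E$, uniformly in $V$.

\step{2}{The transport term} Let $V_q=v\cdot\xi\,\mathbf 1_{|v|\le q}$, $\lambda>\|\cA\|_{\Bd(E)}$ and $g\in Z_{d+2}$. By Step 1, the functions $f_q=(\lambda-L+\cA+iV_q)^{-1}g$ are bounded in $Z_{d+2}$. So $f_q\in\core$, and
\[
(\lambda-L+\cA+iv\cdot\xi)f_q=g+i(v\cdot\xi-V_q)f_q\longrightarrow g\quad\text{in }E.
\]
By Theorem \ref{LP}, $L_\xi-\cA$ is a generator, and so is the dissipative operator $L_\xi$. By the same theorem, $S_{L-\cA-iV_q}\to S_{L_\xi-\cA}$ strongly. So the bounds pass to the limit again.

For $\xi=0$ this shows that $\core$ is a core for $L$. For $f\in\dom(L_\xi)$ and $\varphi\in\core$ we have $\langle L_\xi f,\varphi\rangle_E=\langle f,(L+iv\cdot\xi)\varphi\rangle_E$. If also $\jp vf\in E$, then $f\in\dom(L)$ because $L$ is self-adjoint.

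\step{3}{The other spaces} Since $E$ is dense in $L^1_2$, the semigroup of $L_\xi-\cA$ extends to a $\mathcal C^0$-semigroup on $L^1_2$. Truncating $f$ and using Fatou's lemma, we get \eqref{decay} and \eqref{gain} for all data. As $\cA$ is bounded, $\cB_\xi+\cA$ generates the extension of $S_\xi$, and
\begin{equation}\label{duhamel}
S_\xi=S_{\cB_\xi}+S_\xi*(\cA S_{\cB_\xi})=S_{\cB_\xi}+S_{\cB_\xi}*(\cA S_\xi),
\end{equation}
where $*$ is convolution in time. The second formula and $\cA\in\Bd(L^1_2,\cE)$ show that $S_\xi$ is locally bounded on $\cE$. For $f\in\mathcal C_c$, the orbit is continuous in $L^1_2$ and locally bounded in $Z$. It is therefore continuous in $L^p_k$ if $p<\infty$, and we conclude by density.
\end{proof}

For $z\in\Delta_{-\ah_1}$, put $\cR_\cB(z,\xi)=(z-\cB_\xi)^{-1}$. It is the Laplace transform of $S_{\cB_\xi}$. So it is bounded on each $\cE$ and from $L^1_\ell$ to $L^1_{\ell^+}$, locally uniformly in $z$ and uniformly in $\xi$. Its restriction to $\cE$ is the resolvent of $\cB_\xi$ in $\cE$.

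\begin{lem}\label{smooth}
The map $\cR_\cB$ is of class $\mathcal C^n$ on $\Delta_{-\ah_1}\times\R^d$, with values in $\Bd(L^1_\ell,L^1_2)$ if $\ell>2+n(1-\gamma)$, and with values in $\Bd(Z_m,Z)$ if $m>d+n$.
\end{lem}

\begin{proof}
The resolvent maps $Z_{d+1}$ into $\core$, by Proposition \ref{construction}. So on $Z_{d+1}$,
\begin{equation}\label{resid}
\cR_\cB(z,\xi)-\cR_\cB(z',\xi')=\cR_\cB(z,\xi)\big(z'-z+iv\cdot(\xi'-\xi)\big)\cR_\cB(z',\xi').
\end{equation}
For $\ell'>2$, the operator $v_j\cR_\cB$ is bounded from $L^1_{\ell'+1-\gamma}$ to $L^1_{\ell'}$. So \eqref{resid} extends by density to $L^1_{\ell'+1-\gamma}$, and $\cR_\cB$ is locally Lipschitz with values in $\Bd(L^1_{\ell'+1-\gamma},L^1_{\ell'+\gamma})$.

Now let $\ell>\ell'>2$, and split the datum at $|v|=\rho$. In $\Bd(L^1_\ell,L^1_{\ell'+\gamma})$, the left side of \eqref{resid} has norm at most
\[
C\rho\,(|z-z'|+|\xi-\xi'|)+C\rho^{\ell'-\ell}\qquad(\rho\ge1).
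\]
Thus $\cR_\cB$ is continuous in this space.

By \eqref{resid}, the partial derivatives are $-\cR_\cB^2$ and $-i\cR_\cB v_j\cR_\cB$. Iterating, a derivative of order $n$ is a sum of products of $n+1$ resolvents and at most $n$ factors $v_j$. Each $v_j\cR_\cB$ loses $1-\gamma$ moments, and continuity costs an arbitrarily small further loss. This proves the first claim. The proof in the scale $Z_m$ is the same, each $v_j\cR_\cB$ now losing one power of $\jp v$.
\end{proof}

In particular, $\cU(z,\xi)=\cR_\cB(z,\xi)\cA$ is smooth with values in $\Bd(L^1_2,Z)$.

\subsection{Spectral gap properties of $\cL_\xi$}
We first compare the spectra, by the factorization argument of \cite{GMM}.

\begin{prop}\label{enlarge}
The set $\Sigma(\cL_\xi)\cap\Delta_{-\nu_0}$ does not depend on $\cE$ and consists of discrete eigenvalues. The resolvents and spectral projectors in $\cE$ are the restrictions of those in $L^1_2$. For $z\in\Delta_{-\ah_1}$ outside the spectrum,
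\begin{equation}\label{fact}
\cR(z,\xi):=(z-\cL_\xi)^{-1}=\cR_\cB+(1-\cU)^{-1}\cU\cR_\cB.
\end{equation}
\end{prop}

\begin{proof}
Since $\ah_1<\nu_0$ is arbitrary, it is enough to work in $\Delta_{-\ah_1}$. There $z-\cL_\xi=(z-\cB_\xi)(1-\cU)$. If an operator $\cU$ maps a space into a subspace, then $1-\cU$ is bijective on the space if and only if it is bijective on the subspace. We apply this to the domain of $\cL_\xi$ in $\cE$, and to $\cE\subset L^1_2$. It shows that $z$ is in the resolvent set in $\cE$ if and only if $1-\cU$ is bijective on $L^1_2$. The formula \eqref{fact} follows.

In $E$, the operator $\cU$ is compact, holomorphic in $z$, and small for large $\re z$. By Theorem \ref{fredholm}, the spectrum in $\Delta_{-\ah_1}$ is a discrete set. By \eqref{fact}, the spectral projectors in $E$ are compact, so they have finite rank. As $E$ is dense in $L^1_2$, the projectors in $L^1_2$ have the same ranges. Their restrictions to $\cE$ then have finite rank too.
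\end{proof}

\begin{lem}\label{gaps}
Let $0<\ah<\ah_1<\ah_0$.
\begin{enumerate}
\item If $r_0$ is small enough, $\cR(z,\xi)$ exists and is uniformly bounded in $\Bd(E)$ for $|\xi|\le r_0$, $\re z\ge-\ah_1$ and $|z|\ge\ah/2$.
\item For every $r_0>0$ there is $\bh\in(0,\ah/2)$ such that $\cR(z,\xi)$ exists and is uniformly bounded in $\Bd(E)$ for $|\xi|\ge r_0$ and $\re z\ge-2\bh$.
\end{enumerate}
\end{lem}

\begin{proof}
Norms and products are those of $E$. Let $f\in\core$, $g=(z-L_\xi)f$, $f_0=\Pi f$ and $f_1=f-f_0$. By \eqref{gap},
\begin{equation}\label{coer}
\re z\,\|f\|^2+\ah_0\|f_1\|^2\le\|g\|\,\|f\|.
\end{equation}
The regions of $z$ considered below are connected and meet the resolvent set. So it is enough to prove $\|f\|\le C\|g\|$ on them.

\step{1}{Small $\xi$} We have $zf_0=\Pi g-i\Pi(v\cdot\xi f)$. So $\|f_0\|\le C(\|g\|+|\xi|\|f\|)$ when $|z|\ge\ah/2$. By \eqref{coer}, $(\ah_0-\ah_1)\|f\|^2\le\|g\|\|f\|+\ah_0\|f_0\|^2$. This proves (1).

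\step{2}{Large $\xi$} Let $\re z\ge0$, $\kappa=|z|+|\xi|\ge r_0$ and $\varphi=(z+iv\cdot\xi)f_0$. The function $\varphi$ vanishes only if $f_0=0$. By homogeneity and finite dimension, $\|\varphi\|\ge c\kappa\|f_0\|$, with $c$ depending only on $d$. Since $Lf_0=0$,
\[
\|\varphi\|^2=\langle g,\varphi\rangle-\langle f_1,(\bar z-iv\cdot\xi-L)\varphi\rangle.
\]
Now $\varphi/M$ is a polynomial of degree at most three, so $\|(\bar z-iv\cdot\xi-L)\varphi\|\le C(1+\kappa)\|\varphi\|$. Hence $c\kappa\|f_0\|\le\|g\|+C(1+\kappa)\|f_1\|$, and $\|f_0\|\le C(\|g\|+\|f_1\|)$. With \eqref{coer} this gives $\|f\|\le C\|g\|$. A Neumann series extends the bound to a strip $-2\bh\le\re z\le0$.
\end{proof}

\section{The eigen problem for small $\xi$}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
The statements on the semigroup are in Proposition \ref{construction}, and the first claim of (1) is Proposition \ref{enlarge}. Fix $\ah<\ah_1<\ah_0$; by \eqref{a0nu0} the splitting is available for this $\ah_1$. We shall decrease $r_0$ finitely many times, each time on the basis of estimates in $E$. We then take $\bh$ from Lemma \ref{gaps}(2), which gives the gap for $|\xi|\ge r_0$.

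Orthogonal changes of velocity are isometries of all our spaces and commute with $L$. So we may take $\xi=r\eone$ with $|r|\le r_0$, and write $\cP(r)$ for $\cP(r\eone)$.

\step{1}{The total projector} By Lemma \ref{gaps}(1), the spectrum in $\Delta_{-\ah_1}$ lies inside the circle $\Gamma=\{|z|=\ah/2\}$. By \eqref{fact},
\[
\cP(r)=\frac1{2\pi i}\int_\Gamma\cR\,dz=\frac1{2\pi i}\int_\Gamma(1-\cU)^{-1}\cU\cR_\cB\,dz.
\]
Since $E$ embeds in every $L^1_\ell$, Lemma \ref{smooth} shows that $\cP(r)$ is smooth in $\Bd(E)$. Its rank is therefore that of $\cP(0)=\Pi$, namely $d+2$.

Let $\cS=L^{-1}(1-\Pi)$, so that $\cR(z,0)=\Pi/z-\cS+O(z)$. We have $z\cR(z,\xi)\Pi=\Pi-ir\cR(z,\xi)v_1\Pi$. Moreover $\cR(z,\xi)v_1\Pi$ is smooth in $\xi$, by \eqref{fact} and Lemma \ref{smooth}. The residue theorem gives
\begin{equation}\label{PPi}
\cP(r)\Pi=\Pi+ir\,\cS v_1\Pi+O(r^2).
\end{equation}

\step{2}{The reduced operator} By \eqref{PPi}, $W(r)=\Pi\cP(r)|_\cN=\mathrm{Id}+O(r^2)$. So $\cP(r)$ is an isomorphism from $\cN$ onto its range, with inverse $W(r)^{-1}\Pi$. Since $\Pi L_\xi=-ir\Pi v_1$, the restriction of $L_\xi$ to this range is conjugate to $r\widetilde L(r)$, where
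\[
\widetilde L(r)=-iW(r)^{-1}\Pi v_1\cP(r)|_\cN=-i\Pi v_1+r\,\Pi v_1\cS v_1+O(r^2)
\]
is a smooth family of operators on $\cN$.

\step{3}{The eigenvalues} The operator $\widetilde L(r)$ commutes with the orthogonal maps fixing $\eone$. So it preserves $\cN_1=\operatorname{span}(M,v_1M,|v|^2M)$ and $\cN_2=\operatorname{span}(v_2M,\dots,v_dM)$, and it is a scalar on $\cN_2$. On $\cN_2$ we have $\Pi v_1=0$; we put $\psi_2=v_2M$. Next,
\[
\Pi(v_1^2M)=|v|^2M/d,\qquad\Pi(v_1|v|^2M)=(d+2)v_1M.
\]
So on $\cN_1$ the skew-adjoint operator $-i\Pi v_1$ has the simple eigenvalues $\pm ic_d$ and $0$, with eigenvectors
\[
\psi_{\pm1}=(|v|^2/d\mp c_dv_1)M,\qquad\psi_0=(|v|^2-d-2)M.
\]
Simple eigenvalues and their projectors depend smoothly on a matrix. Thus $\widetilde L(r)=\sum_j\widetilde\lambda_j(r)\widetilde\cP_j(r)$ with smooth terms, where $\widetilde\cP_2$ is the projector onto $\cN_2$ along $\cN_1$. The functions $\lambda_j=r\widetilde\lambda_j$ have the stated expansions, with
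\[
\lambda_j^{(2)}=\frac{\langle\cS v_1\psi_j,v_1\psi_j\rangle_E}{\|\psi_j\|_E^2}<0,
\]
because $v_1\psi_j\notin\cN$. With Proposition \ref{enlarge}, this proves (1).

\step{4}{The projectors} Define on $L^1_2$
\[
\cP_j(r)=\cP(r)\,\widetilde\cP_j(r)\,W(r)^{-1}\Pi\,\cP(r).
\]
These projectors have the algebraic properties and the values at $r=0$ stated in (2). They are smooth in $\Bd(E)$. From $(\lambda_j-\cB_\xi)\cP_j=\cA\cP_j$, and from $\cP_j(\lambda_j-\cB_\xi)=\cP_j\cA$ on the domain, we get
\begin{equation}\label{Pj}
\cP_j(r)=\cU(\lambda_j,\xi)\;\cP_j(r)|_E\;\cA\;\cR_\cB(\lambda_j,\xi).
\end{equation}
This gives the uniform bound in $\Bd(L^1_2,Z)$.

Under \eqref{cond}, $X$ embeds in $L^1_\ell$ for some $\ell>2+n(1-\gamma)$. The last factor of \eqref{Pj} is $\mathcal C^n$ in $\Bd(L^1_\ell,L^1_2)$ by Lemma \ref{smooth}, and the others are smooth. So $\cP_j$ is $\mathcal C^n$ in $\Bd(L^1_\ell,Z)$. This proves (2).

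\step{5}{Expression of the projectors} Let $(e^{(0)}_{j,\iota})$ be an orthonormal basis of the range of $\cP_j(0)$, and put $e_{j,\iota}=\cP_j(r)e^{(0)}_{j,\iota}$. These functions are smooth in $Z$, by Step 4. The matrix $\big(\langle e_{j,\iota},e^{(0)}_{j,\iota'}\rangle_E\big)$ is smooth and close to the identity. So the coordinates of $\cP_j(r)g$ in the basis $(e_{j,\iota})$ are combinations, with smooth coefficients, of the linear forms $g\mapsto\langle\cP_j(r)g,e^{(0)}_{j,\iota'}\rangle_E$. These forms are bounded on $L^1_2$, and are $\mathcal C^n$ in $(L^1_\ell)'=L^\infty_{-\ell}\subset L^{p'}_{-k}$. This proves (3).
\end{proof}

\section{Exponential decay of the semigroup}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $(\cQ,\kappa)=(1-\cP(\xi),\ah_1)$ if $|\xi|\le r_0$, and $(\cQ,\kappa)=(1,2\bh)$ otherwise. Let $\cV=\cQ S_\xi=S_\xi\cQ$. The splitting and the relations $\cP_j\cV=\cV\cP_j=0$ follow from Theorem \ref{T1}. The same theorem shows that $\cQ$ is uniformly bounded on $E$ and on every admissible space.

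\step{1}{Decay in $E$} On the invariant subspace $\cQ E$, the resolvent is holomorphic on $\Delta_{-\kappa}$. It is bounded there uniformly in $\xi$, by Lemma \ref{gaps} and, inside $\Gamma$, by the maximum principle. Theorem \ref{GP} gives $\|\cV(t,\xi)\|_{\Bd(E)}\le Ce^{-\kappa t}$.

\step{2}{Decay in $L^1_2$} The first formula in \eqref{duhamel} gives $\cV=\cQ S_{\cB_\xi}+\cV*(\cA S_{\cB_\xi})$. Since $\cA$ maps $L^1_2$ to $E$ and $\kappa\le\ah_1$, Step 1 and \eqref{decay} yield
\[
\|\cV(t,\xi)\|_{\Bd(L^1_2)}\le C(1+t)e^{-\kappa t}.
\]

\step{3}{Decay in $X$} The second formula in \eqref{duhamel} gives $\cV=S_{\cB_\xi}\cQ+S_{\cB_\xi}*(\cA\cV)$. Since $X\subset L^1_2$ and $\cA$ maps $L^1_2$ to $X$, we obtain
\[
\|\cV(t,\xi)\|_{\Bd(X)}\le C(1+t)^2e^{-\kappa t}.
\]
As $\ah<\ah_1$ and $\bh<2\bh$, the theorem follows.
\end{proof}

\section{Optimality of the weights}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
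Fix $t>0$ and let $\ell=\ell_0+\gamma>2$. By \eqref{decay} in $L^1_\ell$, we have $\|S_{\cB_0}(t)f\|_{L^1_\ell}\le C\|S_{\cB_0}(\tau)f\|_{L^1_\ell}$ for $\tau\le t$. Average over $\tau$ and use \eqref{gain} for $L^1_2$, then \eqref{duhamel}. This gives
\[
\|S_0(t)f\|_{L^1_\ell}\le C_t\|f\|_{L^1_2}.
\]
Let $0\le f\in\mathcal C_c^\infty$. Since $\jp v^2M\in\cN$, for every $\rho>0$ we have
\[
\|f\|_{L^1_2}=\int\jp v^2S_0(t)f\,dv\le C_\rho\|S_0(t)f\|_X+C_t\,\rho^{2-\ell}\|f\|_{L^1_2}.
\]
Choose $\rho$ so that the last term can be absorbed. A bound $\|S_0(t)f\|_X\le C\|f\|_X$ then implies $\int f\jp v^2dv\le C\|f\|_X$ for all such $f$. By duality $\jp v^{2-k}\in L^{p'}$, which says that $X$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
In this proof $\|\cdot\|$ is the norm of $L^1_2$ and $\xi=r\eone$ with $0<r\le r_0$. The constant term of any expansion of $\cP(r)$ must be $\Pi$, by Theorem \ref{T1}. We use two facts. First, Theorem \ref{T1}(2) gives
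\begin{equation}\label{range}
\|\cP(r)f\|+\|\cP(r)\cL_\xi f\|\le C\|f\|,\qquad f\in\dom(\cL_\xi).
\end{equation}
Second, $\Pi$ preserves $\int g\jp v^2dv$, so
\begin{equation}\label{pos}
\|\Pi g\|\ge\|g\|\qquad\text{if }g\ge0.
\end{equation}

\step{1}{The case $\gamma<1$} Take $0\le\zeta\in\mathcal C_c^\infty(\{v_1>0\})$, not identically zero. For $\rho\ge1$ put $f_\rho=\zeta(\cdot/\rho)$ and $g_\rho=\rho^{-1}v_1f_\rho$. Then $\|g_\rho\|\asymp\rho^{d+2}$ and $\|g_\rho\|_X\asymp\rho^{k+d/p}$.

For every $m\ge0$ and $i\le2$, we have $|\nabla^if_\rho|\le C_m\rho^m\jp v^{-m-i}$. Apply Lemma \ref{moments}(3) with $m=0$ on $\{|v|\le\rho\}$, and with $m=d+4$ outside. Apply Lemma \ref{moments}(1) to $K_\theta$. This gives $\|Lf_\rho\|\le C\rho^{d+2+\gamma}$. Since $ir\rho\,g_\rho=Lf_\rho-\cL_\xi f_\rho$, \eqref{range} yields
\begin{equation}\label{small}
\|\cP(r)g_\rho\|\le\frac{C\rho^{\gamma-1}}r\,\|g_\rho\|.
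\end{equation}
Suppose that $\cP$ has an expansion of order $n$ in $\Bd(X,L^1_2)$. Finite differences of order $n+1$ vanish on polynomials of degree $n$, so
\[
\Pi=\sum_{m=1}^{n+1}(-1)^{m+1}\binom{n+1}m\cP(mr)+o(r^n).
\]
Apply this to $g_\rho$ with $r=A\rho^{\gamma-1}$, and let $\rho\to\infty$. By \eqref{pos} and \eqref{small},
\[
\|g_\rho\|\le\frac CA\,\|g_\rho\|+o(\rho^{-n(1-\gamma)})\,\|g_\rho\|_X,
\]
with $C$ independent of $A$. Taking $A=2C$, we get $\rho^{k_p+n(1-\gamma)-k}\to0$. So \eqref{cond} holds.

\step{2}{The case $\gamma=1$} Here \eqref{cond} fails only for $X=L^1_2$. It suffices to prove that
\begin{equation}\label{jump}
\|\cP(r)-\Pi\|_{\Bd(L^1_2)}\ge1\qquad(0<r\le r_0).
\end{equation}
For $\tau\in(0,1]$ and $q=0,1$, let $F_q=(v_1/\jp v)^q\jp v^{-d-3-\tau}$. Lemma \ref{moments}(1) and (3) give
\begin{equation}\label{dominated}
\|(J_\theta+K_\theta)F_q\|\le C\theta^2/\tau.
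\end{equation}
The same estimates, with $m=d+3+\tau/2$, show that smooth truncations of $F_q$ converge in the graph norm. So $F_q\in\dom(\cL_\xi)$, and $\cL F_q$ is given by \eqref{LJK}.

By \eqref{exch},
\[
(J_\theta+K_\theta)F_q=\int M(u)\big(G_\theta[u,F_q]+G_{\pi-\theta}[u,F_q]\big)du-\bar\nu F_q-M\,(|\cdot|*F_q).
\]
The last term is bounded in $L^1_2$ uniformly in $\tau$. Fix $\vartheta\in(0,\pi)$. Dominated convergence as in Lemma \ref{moments}, together with $\fint\omega=0$, gives
\[
\int M(u)\,G_\vartheta[u,F_q]\,du=\cos^{2+q+\tau}(\vartheta/2)\,\jp vF_q+o(\jp v^{-d-2-\tau})\qquad(|v|\to\infty),
\]
uniformly in $\tau$. Such a remainder has norm $o(1/\tau)$ as $\tau\to0$. So for each $\theta$,
\[
\tau\,\big\|(J_\theta+K_\theta)F_q+(1-\co^{2+q}-\si^{2+q})\jp vF_q\big\|\longrightarrow0.
\]
By \eqref{dominated} we may integrate against $\beta\,d\theta$. With $\mu=\int\beta(1-\co^3-\si^3)\,d\theta>0$, we obtain
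\[
\|\cL F_0\|=o(1/\tau),\qquad\|\cL F_1+\mu\jp vF_1\|=o(1/\tau).
\]
Let $f=F_0-i(r/\mu)F_1$ and $g=v_1F_1\ge0$. Since $\jp vF_1=v_1F_0$, the terms linear in $r$ cancel, and
\[
\big\|\cL_\xi f+(r^2/\mu)\,g\big\|=o(1/\tau),\qquad\|f\|=O(1),\qquad\|g\|\asymp1/\tau.
\]
For fixed $r$, \eqref{range} gives $\|\cP(r)g\|=o(\|g\|)$ as $\tau\to0$. With \eqref{pos}, this proves \eqref{jump}.
\end{proof}

\appendix
\section{}

\subsection{Spectral theory}
The next two results are \cite[Theorems S.14 and VI.14]{RS}.

\begin{theo}\label{forms}
Consider an increasing sequence of closed nonnegative forms on a Hilbert space. Its supremum is a closed form on the set where it is finite. If this set is dense, the associated self-adjoint operators converge in the strong resolvent sense.
\end{theo}

\begin{theo}\label{fredholm}
Let $\cU(z)$ be a holomorphic family of compact operators on a Hilbert space, defined on a connected open set. If $1-\cU(z)$ is invertible at one point, it is invertible outside a discrete subset.
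\end{theo}

\subsection{Semigroup theory}
For Theorem \ref{LP}, see \cite[Sections II.3 and III.4]{EN}. For Theorem \ref{GP}, see \cite[Theorem V.1.11]{EN}, and \cite{HS} for the dependence of the constant.

\begin{theo}[Lumer--Phillips, Trotter--Kato]\label{LP}
Let $\Lambda$ be densely defined, with $\Lambda-\kappa$ dissipative and $\lambda-\Lambda$ of dense range for some $\lambda>\kappa$. Then the closure of $\Lambda$ generates a $\mathcal C^0$-semigroup. Let $\Lambda_q$ be generators with a common growth bound. If $\Lambda_q\to\Lambda$ on a core, or in the strong resolvent sense, then the semigroups converge strongly. This convergence persists when a fixed bounded operator is added.
\end{theo}

\begin{theo}[Gearhart--Pr\"uss]\label{GP}
Let $\Lambda$ generate a contraction semigroup on a Hilbert space, and suppose that its resolvent is bounded by $C_0$ on $\Delta_{-\kappa}$, with $\kappa>0$. Then $\|S_\Lambda(t)\|\le Ce^{-\kappa t}$, where $C$ depends only on $C_0$ and $\kappa$.
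\end{theo}

\end{document}
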